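\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bN{\mathbb N}\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bP{\mathbb P}
\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cK{\mathcal K}\def\cR{\mathcal R}
\def\Merg{\mathcal M_{\rm erg}}
\def\htop{h_{\rm top}}\def\hc{h^{\rm c}_{\rm top}}\def\hs{h^\ast_{\rm top}}
\def\dimH{\dim_{\rm H}}\def\tM{\widetilde M}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Sharp thresholds for exceptional sets]{Exceptional sets for geodesic flows:\\ sharp thresholds in entropy and dimension}
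\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a complete negatively curved manifold $M$ and a set $A\subset T^1M$, we consider the vectors whose $\omega$-limit set under the geodesic flow misses $A$. They have full Bowen entropy whenever $A$ does not. In pinched curvature we determine the least entropy they can have when $\dimH A\le a$: it is the supremum of the entropies of the compactly supported ergodic measures of dimension larger than $a+1$. If moreover $M$ has finite volume and $\dimH A<2\dim M-2$, they have full Hausdorff dimension. No conformality is assumed.
\end{abstract}

\maketitle

\section{Introduction}

How small must a set be if many orbits are to stay away from it? Size can be measured by topological entropy or by Hausdorff dimension. For conformal systems these lead to essentially the same problem, since dynamical balls are almost round. For geodesic flows in variable curvature and dimension at least three they do not.

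Full dimension of the set of bounded orbits goes back to Dani \cite{Dan86} for rank one homogeneous spaces, and that of nondense orbits to Urba\'nski \cite{Urb91} for Anosov systems. Kleinbock \cite{Kle98} studied orbits avoiding submanifolds of homogeneous spaces. Dolgopyat \cite{Dol97} allowed arbitrary sets of small entropy or dimension. He treated shifts, Anosov diffeomorphisms of the two-torus (where he showed that his threshold is optimal), conformal Anosov flows, and geodesic flows of surfaces. Campos and Gelfert \cite{CG16,CG19} passed to rational maps and nonuniformly hyperbolic surface diffeomorphisms, with the dimension of an ergodic measure as threshold, and Qu and Wang \cite{QW22} to average conformal systems. For complete manifolds of pinched negative curvature, Gelfert and Riquelme \cite{GR22} proved that a Borel set of nonfull $\ast$-entropy has a limit exceptional set of full $\ast$-entropy.

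Our purpose is to replace $\ast$-entropy by Bowen's entropy in this last theorem, and then to find the exact answer when the avoided set is measured by its Hausdorff dimension.

Let us fix notation. Throughout, $M$ is a smooth complete connected Riemannian manifold of dimension $n\ge2$ with sectional curvatures $\kappa\le-1$. It is \emph{pinched} if also $\kappa\ge-b^2$ for some $b$. We write $R$ for the curvature tensor, $G=(g^t)_{t\in\bR}$ for the geodesic flow, $\Merg$ for its ergodic probability measures, and $\cK$ for its nonempty compact invariant sets. The \emph{limit $A$-exceptional set} of an arbitrary set $A\subset T^1M$ is
\[
 I_G(A)=\{v\in T^1M\colon \omega_G(v)\cap A=\emptyset\}.
\]
The $\ast$-entropy $\hs(G,Z)$ is the supremum of the entropies of the probability measures that are limits of empirical measures of points of $Z$. We use instead
\[
 \hc(G,Z)=\sup_{K\in\cK}\htop(G|_K,Z\cap K),
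\]
where the right-hand side involves Bowen's entropy of a subset. This is the smallest monotone extension of Bowen's entropy to the noncompact setting, and $\hc\le\hs$. Empty suprema, and the entropy and dimension of the empty set, are $0$.

\begin{maintheorem}\label{A}
If $A\subset T^1M$ satisfies $\hc(G,A)<\htop(G)$, then
\[
 \sup_{K\in\cK,\ K\cap A=\emptyset}\htop(G|_K)=\hc(G,I_G(A))=\hs(G,I_G(A))=\htop(G).
\]
\end{maintheorem}

This contains the main theorem of \cite{GR22} and needs no lower curvature bound. To see the difference between the two entropies, pick one generic vector for each of a sequence of ergodic measures whose entropies tend to $\htop(G)$. This countable set has $\hc=0$ and full $\ast$-entropy. So the hypothesis of \cite{GR22} excludes some countable sets, and full $\ast$-entropy by itself does not make a set uncountable.

Theorem \ref{A} follows the strategy of \cite{Dol97,CG19}. The next results need further ideas. Hausdorff dimension refers to the Sasaki metric, and $\dimH\mu$ is the least dimension of a set of full $\mu$-measure.

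\begin{maintheorem}\label{B}
Let $M$ be pinched and $\mu\in\Merg$. Assume that $\mu$ has compact support or that $\nabla R$ is bounded. If $\dimH A<\dimH\mu-1$, then for every $\varepsilon>0$ there is $K\in\cK$ with
\[
 K\cap A=\emptyset,\qquad \htop(G|_K)>h_\mu(G)-\varepsilon,\qquad \dimH K>\dimH\mu-\varepsilon.
\]
In particular, $\hc(G,I_G(A))\ge h_\mu(G)$ and $\dimH I_G(A)\ge\dimH\mu$.
\end{maintheorem}

The resulting entropy bound is optimal, for every manifold and every value of the dimension.

\begin{maintheorem}\label{C}
Let $M$ be pinched. For every $a\ge0$,
\[
 \min_{\dimH A\le a}\hc(G,I_G(A))=\sup\{h_\mu(G)\colon \dimH\mu>a+1\},
\]
where $\mu$ ranges over the compactly supported measures in $\Merg$. The minimum is attained at a Borel set. If $\nabla R$ is bounded, then neither side changes when $\hc$ is replaced by $\hs$ and $\mu$ ranges over all of $\Merg$.
\end{maintheorem}

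In finite volume the threshold for full dimension is explicit, and no bound on $\nabla R$ is needed.

\begin{maintheorem}\label{D}
Let $M$ be pinched and of finite volume. If $\dimH A<2n-2$, then
\[
 \sup_{K\in\cK,\ K\cap A=\emptyset}\dimH K=\dimH I_G(A)=2n-1.
\]
\end{maintheorem}

The bound $2n-2$ cannot be improved, since a countable union of local cross sections meets every orbit. We note a geometric consequence.

\begin{corollary}\label{cor}
Let $M$ be pinched and of finite volume. Let $Z\subset M$ satisfy $\dimH Z<n-1$, and let $N_1,N_2,\ldots$ be smooth submanifolds of positive codimension. Then the vectors whose orbit closure is compact, and contains no vector based in $Z$ or tangent to some $N_i$, form a set of dimension $2n-1$.
\end{corollary}

The proofs use horseshoes in the manner of Katok \cite[Supplement]{KH95} and Bishop and Jones \cite{BJ97}. The key step, Proposition \ref{spread}, produces a horseshoe in which \emph{every} small ball meets only the proportion of cylinders predicted by $\dimH\mu$. The conditional entropies in its proof are finite-scale versions of the partial entropies of Ledrappier and Young \cite{LY85}, and the passage from one scale to all smaller ones is in the spirit of Hochman and Shmerkin \cite{HS12}. The closest result we know is the upper semicontinuity of partial entropies under convergence of Lyapunov exponents, proved for diffeomorphisms of compact manifolds by Liao, Tao, Tong, and Yang \cite{LTTY26}. We need a bound at all points, on a noncompact manifold, and we argue directly.

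Section \ref{s2} collects facts on entropy and dimension. Section \ref{s3} codes the flow and proves a maximum principle for nearby orbits. Horseshoes are built in Section \ref{s4}, and their exceptional sets are studied in Section \ref{s5}. The results above are proved in Section \ref{s6}.

\section{Entropy and dimension}\label{s2}

\subsection{Entropy}
Entropies of $G$ are those of $g^1$. As in \cite{GR22}, $\htop(G)=\sup_{\mu\in\Merg}h_\mu(G)$; without pinching this may be infinite. For $Z\subset K\in\cK$, Bowen's entropy $\htop(G|_K,Z)$ is the infimum of the $h>0$ with the following property \cite{Bow73,Pes97}: for all $\delta,\eta>0$, the set $Z$ has a countable cover by dynamical balls
\[
 B_{n_i}(y_i,\delta)=\{v\in K\colon d(g^tv,g^ty_i)<\delta\text{ for }0\le t\le n_i\},
 \qquad \sum_ie^{-hn_i}<\eta.
\]
For $Z=K$ it equals $\htop(G|_K)$. By \cite[Theorem 2]{Bow73}, the points of $K$ having a limit measure of entropy at most $h$ form a set of entropy at most $h$. Hence, for every $Z\subset T^1M$,
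\begin{equation}\label{star}
 \htop(G|_K,Z\cap K)\le\hs(G,Z\cap K),\qquad \hc(G,Z)\le\hs(G,Z)\le\htop(G).
\end{equation}

We use the Shannon--McMillan--Breiman theorem in the following form. If $\bP$ is an ergodic shift-invariant measure over a countable alphabet and $h$ is less than its entropy, then almost every sequence $\omega$ satisfies, for large $k$,
\begin{equation}\label{smb}
 \bP(\omega[0,k))\le e^{-kh},\qquad \bP(\omega[-k,k))\le e^{-2kh}.
\end{equation}
Here $\omega[k,l)$ denotes the word $\omega_k\ldots\omega_{l-1}$, and also its cylinder. The countable case follows from the finite one by merging all but finitely many letters.

\subsection{Dimension}
For a Radon measure $\nu$ on a Riemannian manifold put
\[
 \underline d_\nu(x)=\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r}.
\]
We use the following standard facts \cite{Mat95,Pes97}. The set $\{\underline d_\nu\le a\}$ has dimension at most $a$. For a Borel set $Z$, $\underline d_{\nu|_Z}=\underline d_\nu$ almost everywhere on $Z$. Also, $\dimH(Z\times\bR^k)=\dimH Z+k$ for nonempty $Z$. Finally, if $\mu\in\Merg$, then the invariant function $\underline d_\mu$ equals $\dimH\mu$ almost everywhere.

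\section{Geometry and coding in negative curvature}\label{s3}

Write $M=\tM/\Gamma$ with $\tM$ simply connected. Geodesics have unit speed.

\subsection{Nearby geodesics}

\begin{lemma}\label{near}
For every $B>0$ there is $C>0$ with the following property. Let $c,c'$ be geodesics of $\tM$ with $d(c(0),c'(0))\le r$ and $d(c(t),c'(t))\le\delta$, where $t\ge1$ and $r\le\delta\le B$. Then for some $|s|\le r$,
\[
 d(c(u),c'(u+s))\le C(re^{-u}+\delta e^{u-t})\qquad(0\le u\le t).
\]
If $M$ is pinched, the same holds for the tangent vectors.
\end{lemma}

\begin{proof}
Suppose that two geodesics start at the same point and are at distance $\delta'\le2B$ at time $t$. By comparison with the hyperbolic plane, their distance at time $u\le t$ is at most $C\delta'e^{u-t}$. Apply this to $c$ and the geodesic $c''$ from $c(0)$ through $c'(t)$, and then backwards to $c''$ and $c'$.

The distance between tangent vectors is at most a constant times the maximal distance between the geodesics over a unit time interval. This constant is uniform in pinched curvature, and is always uniform on compact sets.
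\end{proof}

\subsection{Coding returns to a section}\label{coding}
Fix $o\in\tM$. Let $S\subset T^1\tM$ consist of the vectors based at the point of their geodesic closest to $o$. Since $d(o,\cdot)^2$ is smooth with positive definite Hessian, $S$ is a smooth hypersurface, of dimension $N=2n-2$, and $(x,t)\mapsto g^tx$ is a diffeomorphism $S\times\bR\to T^1\tM$. Let $\pr\colon T^1\tM\to S$ be the associated projection.

An invariant measure $\mu$ lifts to $\mu_S\times dt$. If $\mu$ is ergodic, then
\begin{equation}\label{transv}
 \underline d_{\mu_S}=\dimH\mu-1\qquad\mu_S\text{-almost everywhere}.
\end{equation}

Suppose that $\mu$ gives no mass to the countably many closed orbits. Given a Borel set $P_0\subset S$ with $\mu_S(P_0)>0$, choose $v_0$ in the support of $\mu_S|_{P_0}$ whose image in $T^1M$ is not periodic. Let $p$ be its base point, and put $P=P_0\cap B(v_0,\rho)$. From now on $\rho$ is sufficiently small, and $C$ denotes constants which may depend on $P_0$ and $v_0$ but not on $\rho$.

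The set $P$ injects into $T^1M$. Its least return time tends to infinity as $\rho\to0$, because $v_0$ is not periodic. Put
\[
 \cA=\{\gamma\in\Gamma\colon g^{t}v\in\gamma P\text{ for some }v\in P,\ t>0\},
\]
and for each \emph{letter} $\gamma\in\cA$ fix such a pair $(v_\gamma,t_\gamma)$. Let $\sigma$ be the shift on $\Sigma=\cA^\bZ$. For a word $w$, let $\bar w\in\Gamma$ be the product of its letters and let $\|w\|=d(p,\bar wp)$. For $\omega\in\Sigma$ define $\beta_k=\beta_k(\omega)$, $k\in\bZ$, by $\beta_0=\mathrm{id}$ and $\beta_{k+1}=\beta_k\omega_k$.

\begin{lemma}\label{code}
There are a map $\Pi\colon\Sigma\to S\cap B(v_0,C\rho)$ and times $t_k=t_k(\omega)$, with $t_0=0$ and $t_{k+1}\ge t_k+2$, such that:
\begin{enumerate}
\item[(i)] $g^{t_k}\Pi\omega=\beta_k\Pi\sigma^k\omega$;
\item[(ii)] $\big|t_l-t_k-\|\omega[k,l)\|\big|\le C\rho$ for $k<l$, and in particular $\|\omega[k,l)\|\ge l-k$;
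\item[(iii)] if $\omega,\omega'$ agree on $[-k,l)$, where $k,l\ge0$, then
\[
 d(\Pi\omega,\Pi\omega')\le C\exp\big(-\min\{\|\omega[-k,0)\|,\|\omega[0,l)\|\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in\cA$, comparison with the orbit of $v_\gamma$ shows that the initial and terminal vectors of $[p,\gamma p]$ are $C\rho$-close to $v_0$ and $\gamma v_0$. So the broken geodesic with vertices $p_k=\beta_kp$ has long edges, and exterior angles at most $\alpha=C\rho$.

For $i<k$, the angle at $p_k$ between $p_{k-1}$ and $p_i$ is at most $\alpha$. Indeed, by induction the triangle $p_ip_{k-1}p_k$ has angle at least $\pi-2\alpha$ at $p_{k-1}$. By comparison, its angle $\alpha'$ at $p_k$ satisfies $\tan(\alpha'/2)\le e^{-d(p_{k-1},p_k)}\tan\alpha$. The same holds in the opposite direction. Thus, for $i<k<j$, the angle at $p_k$ between $p_i$ and $p_j$ is at least $\pi-3\alpha$, and $p_k$ is $C\rho$-close to $[p_i,p_j]$.

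In the limit we get a geodesic passing, in order, within $C\rho$ of all the $p_k$, with tangent vectors $C\rho$-close to $\beta_kv_0$. It is the only geodesic passing in order within bounded distance of these points. Let $\Pi\omega$ be its vector in $S$. Uniqueness gives (i), and the triangle inequality gives (ii). Item (iii) follows from Lemma \ref{near} and the smoothness of $\pr$ near $v_0$.
\end{proof}

Now let $\mu$ be ergodic. The first return map to $P$, viewed in $T^1M$, preserves the ergodic measure $\nu=\mu_S|_P/\mu_S(P)$. The successive returns of almost every $x\in P$ define $\omega(x)\in\Sigma$, and $\Pi\omega(x)=x$ by uniqueness. So the law $\bP$ of $\omega(x)$ makes $\sigma$ isomorphic to the return map. By the formulas of Kac and Abramov and by the ergodic theorem, with $\tau=1/\mu_S(P)$,
\begin{equation}\label{abramov}
 h_\bP(\sigma)=\tau h_\mu(G),\qquad \tfrac1k\|\omega[0,k)\|\to\tau\quad\text{almost surely and in }L^1.
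\end{equation}
Note that $\tau\to\infty$ as $\rho\to0$.

If $M$ is pinched, volume comparison shows that a multiple $q_0(\gamma)$ of $e^{-nb\,d(o,\gamma o)}$ is a probability vector on $\Gamma$. The Shannon entropy of one letter is then finite:
\begin{equation}\label{finite}
 H(\omega_0)\le\int-\log q_0(\omega_0)\,d\bP<\infty.
\end{equation}

\subsection{A maximum principle}
The next lemma is our substitute for conformality. Its proof uses Pesin's Lyapunov norms. Compare the horseshoes with dominated splitting of Avila, Crovisier, and Wilkinson \cite{ACW21}.

\begin{lemma}\label{max}
Let $M$ and $\mu$ be as in Theorem \ref{B}, with $\mu$ not periodic. Let $\cR$ be a finite set of numbers $a>0$ such that $\pm a$ are not Lyapunov exponents of $\mu$. Then $P_0$ can be chosen so that the following holds for small $\rho$.

For every finite $\cA'\subset\cA$ there is $r_0>0$ such that, if $\omega,\omega'\in(\cA')^\bZ$ agree on $[0,k)$ and $r=d(\Pi\omega,\Pi\omega')\le r_0$, then
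\[
 d(\Pi\sigma^i\omega,\Pi\sigma^i\omega')\le C\max\big\{re^{a\|\omega[0,i)\|},\,e^{-a\|\omega[i,k)\|}\big\}
\]
for $a\in\cR$ and $0\le i\le k$. If they agree on $[-k,0)$ instead, then
\[
 d(\Pi\sigma^{-i}\omega,\Pi\sigma^{-i}\omega')\le C\max\big\{re^{a\|\omega[-i,0)\|},\,e^{-a\|\omega[-k,-i)\|}\big\}.
\]
The constant $C$ does not depend on $\cA'$.
\end{lemma}

\begin{proof}
We treat one $a$ and the first inequality. The second is the same statement for the reversed flow, and the finitely many conditions on $P_0$ can be imposed simultaneously.

Bounds on $R$ and $\nabla R$ bound the curvature of the Sasaki metric and the first two covariant derivatives of $g^t$, $|t|\le2$. So the exponential charts $\exp_v$ of $T^1\tM$ are uniformly bi-Lipschitz on balls of a fixed radius, and $f=\exp_{g^tv}^{-1}\circ g^t\circ\exp_v$ satisfies
\begin{equation}\label{chart}
 \|Df(z)-Dg^t(v)\|\le C|z|.
\end{equation}
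We use this only for $v$ above the support of $\mu$. If that support is compact, it holds without any hypothesis on $\nabla R$.

\emph{Choice of $P_0$.} Take $\chi>0$ such that no exponent lies in $[a-2\chi,a+2\chi]$. At an Oseledets regular vector $v$, write $z=z^-+z^+$ according to the exponents below and above $a$, and set
\[
 |z|^-_v=\sup_{t\ge0}e^{-(a-\chi)t}|Dg^tz^-|,\qquad
 |z|^+_v=\sup_{t\ge0}e^{(a+\chi)t}|Dg^{-t}z^+|.
\]
For $t\ge0$,
\begin{equation}\label{lyap}
 |Dg^tz|^-_{g^tv}\le e^{(a-\chi)t}|z|_v^-,\qquad |Dg^tz|^+_{g^tv}\ge e^{(a+\chi)t}|z|_v^+.
\end{equation}
By the usual tempering argument \cite[Supplement S.2]{KH95}, on an invariant set of full measure there is a finite measurable function $\ell$ with
\[
 \tfrac12|z|\le\max\{|z|_v^-,|z|_v^+\}\le\ell(v)|z|,\qquad \ell(g^tv)\le e^{|t|/2}\ell(v).
\]
Fix $\eta>0$, small in terms of $a,\chi,b$. Choose $P_0$ of positive measure above the support of $\mu$, in a compact part of the domain of a smooth orthonormal frame, such that $\ell$ is bounded on $P_0$ and, in that frame,
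\begin{equation}\label{osc}
 \big||z|_v^\pm-|z|^\pm_{v'}\big|\le\eta|z|\qquad(v,v'\in P_0).
\end{equation}
This is possible because the space of seminorms on $\bR^{2n-1}$ is separable.

\emph{Reference points.} Put $r_0=\rho\exp(-\max_{\gamma\in\cA'}t_\gamma)$, $x=\Pi\omega$, $y=\Pi\omega'$, and $t_i=t_i(\omega)$. Let $0\le i<k$ and $\gamma=\omega_i$. By Lemma \ref{near} there is $s_i$ with $|s_i-t_i|\le C\rho$ and
\begin{equation}\label{tube}
 d(g^{s_i+u}x,\beta_ig^uv_\gamma)\le C\rho e^{-\min\{u,t_\gamma-u\}}\qquad(0\le u\le t_\gamma).
\end{equation}
The same lemma gives $d(g^tx,g^ty)\le C(r+\rho e^{t-t_k})$ for $-1\le t\le t_k+1$. As $r\le r_0$, \eqref{tube} therefore holds for $y$ as well. Since both ends of the reference segment lie in $\Gamma P$,
\begin{equation}\label{temper}
 \ell(\beta_ig^uv_\gamma)\le Ce^{\min\{u,t_\gamma-u\}/2}.
\end{equation}

Divide each $[0,t_\gamma]$ into steps of length between $1$ and $2$. List in order the vectors $\beta_ig^uv_\gamma$ and the times $s_i+u$ at the left ends of these steps, as $w_0,\ldots,w_{J-1}$ and $\theta_0,\ldots,\theta_{J-1}$. Add $w_J=\beta_kv_{\omega_k}$ and $\theta_J=t_k$. Put
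\[
 z_j=\exp_{w_j}^{-1}(g^{\theta_j}y)-\exp_{w_j}^{-1}(g^{\theta_j}x),\qquad
 m_j^\pm=e^{-a\theta_j}|z_j|^\pm_{w_j},\qquad m_j=\max\{m_j^-,m_j^+\}.
\]

\emph{One step.} Consider a step of length $t$. If it is not the last step of a letter, then $w_{j+1}=g^tw_j$, and \eqref{chart}, \eqref{tube}, \eqref{temper} give
\[
 |z_{j+1}-Dg^tz_j|^\pm_{w_{j+1}}\le C\rho|z_j|.
\]
At the last step of a letter, $g^tw_j$ and $w_{j+1}$ lie in the same translate of $P$, and $|\theta_{j+1}-\theta_j-t|\le C\rho$. Modulo $\Gamma$ this step takes place in a fixed compact set. Hence $|z_{j+1}-Dg^tz_j|\le C\rho|z_j|$ in the chosen frame. By \eqref{osc}, changing the base point of the seminorms costs at most $\eta|Dg^tz_j|$.

In both cases \eqref{lyap} yields
\[
 m^-_{j+1}\le e^{-\chi}m_j^-+\eta'm_j,\qquad m^+_{j+1}\ge e^{\chi}m_j^+-\eta'm_j,
\]
where $\eta'<1-e^{-\chi}$ once $\eta$, and then $\rho$, are small enough.

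\emph{Conclusion.} Suppose that $m_j$ has a positive maximum at some $0<j<J$. If $m_j=m_j^+$, then $m_{j+1}>m_j$. If $m_j=m_j^-$, then $m_{j-1}>m_j$. Both are impossible. So
\[
 m_j\le\max\{m_0,m_J\}\le C\max\{r,e^{-at_k}\}
\]
for all $j$. Take the index $j$ at which the $i$th letter starts, apply $\pr\circ\beta_i^{-1}$, and use Lemma \ref{code}.
\end{proof}

\section{Approximating measures by horseshoes}\label{s4}

\subsection{Horseshoes}
We keep the notation of Section \ref{coding}.

\begin{definition}
A \emph{horseshoe} is a nonempty finite set $W\subset\cA^m$, together with a number $L>0$, such that the products $\bar w$, $w\in W$, are distinct and $L\le\|w\|\le L+\rho$. Put
\[
 h_W=\frac{\log|W|}{L+1}.
\]
We regard $W^\bZ$ as a subset of $\Sigma$, \emph{block} $i$ of $\omega$ being $\omega[im,(i+1)m)$.

The horseshoe is \emph{$s$-spread} if there are $\theta>0$ and $l\in\bN$ with the following property. For all large $k$ and every $U\subset S$ of diameter at most $e^{-\theta k}$, the string of blocks $-lk,\ldots,lk-1$ takes at most $|W|^{2lk}e^{-s\theta k}$ values on $W^\bZ\cap\Pi^{-1}U$.
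\end{definition}

By Lemma \ref{code}, $\Pi$ is continuous and each block takes time between $L-1$ and $L+1$. So every nonempty subshift $Y\subset W^\bZ$ gives a set $K_Y\in\cK$, namely the image in $T^1M$ of
\[
 \{g^t\Pi\omega\colon\omega\in Y,\ 0\le t\le L+1\}.
\]
Let $\iota$ be the least distance between distinct points of $\Gamma p$. We may assume that $\rho$, and all the errors $C\rho$, are less than $\iota/20$.

\begin{lemma}\label{sep}
Let $W$ be a horseshoe.
\begin{enumerate}
\item[(i)] Let $\omega,\omega'\in W^\bZ$. Suppose that one geodesic passes in order within $\iota/10$ of the points $\beta_{im}(\omega)p$, $0\le i\le k$, and likewise for $\omega'$. Then their blocks $0,\ldots,k-1$ agree. The analogous statement holds for negative indices.
\item[(ii)] There is $\delta>0$ such that these blocks agree whenever the orbits of $\Pi\omega$ and $\Pi\omega'$ stay $\delta$-close in $T^1M$ during $[0,k(L+1)]$. Consequently $\htop(G|_{K_Y})\ge h(Y)/(L+1)$, where $h(Y)$ is the entropy of $Y$ per block.
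\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first $i<k$ blocks agree. The two next vertices are within $\iota/10$ of points of the geodesic whose parameters differ by at most $4\iota/10+\rho$. They are thus less than $\iota$ apart, so they coincide. As products are distinct, the next blocks agree. This proves (i).

For (ii), take $\delta$ smaller than $\iota/20$ and than the injectivity radius at the base points of $K_{W^\bZ}$. The lifted geodesics both start near $p$, so they stay $\delta$-close, and (i) applies.
\end{proof}

\subsection{Approximation in entropy}

\begin{lemma}\label{select}
Let $\mu\in\Merg$ be nonperiodic and let $h<h_\mu(G)$. For small $\rho$ the following holds. Let $\eta>0$, and let $Z_m\subset\Sigma$ be Borel sets with $\liminf\bP(Z_m)>0$. Then for all large $m$ there is a horseshoe $W\subset\{\omega[0,m)\colon\omega\in Z_m\}$ with $|L-m\tau|\le\eta m$ and $h_W\ge h$.
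\end{lemma}

\begin{proof}
Fix $h<h'<h_\mu(G)$. We may decrease $\eta$. By \eqref{smb} and \eqref{abramov}, for some $c>0$ and all large $m$, the sequences in $Z_m$ have at least $ce^{m\tau h'}$ initial words $w\in\cA^m$ with $\big|\|w\|-m\tau\big|\le\eta m/2$.

Such a word is determined by the set of its vertices $\beta_ip$. These are $C\rho$-close to $[p,\bar wp]$, and at most $Cm\tau$ points of the $\iota$-separated set $\Gamma p$ are that close. Hence at most
\[
 \sum_{i\le m}\binom{\lceil Cm\tau\rceil}{i}\le(C'\tau)^m
\]
words share a product, with $C'$ independent of $\rho$. For small $\rho$ we have $\log(C'\tau)<\tau(h'-h)/2$.

Keep one word for each product. Then keep those for which $\|w\|$ lies in the most frequent of $O(m)$ intervals $[L,L+\rho]$. This gives
\[
 \log|W|\ge m\tau(h+h')/2-O(\log m),
\]
which is at least $h(L+1)$ for small $\eta$ and large $m$.
\end{proof}

\subsection{Approximation in dimension}

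\begin{proposition}\label{spread}
Let $M$ and $\mu$ be as in Theorem \ref{B}, with $D=\dimH\mu-1>0$. For every $\varepsilon>0$ there is a $(D-6\varepsilon)$-spread horseshoe with $h_W\ge h_\mu(G)-\varepsilon$.
\end{proposition}

\begin{proof}
Put $h=h_\mu(G)$, which is finite by \eqref{abramov} and \eqref{finite}. Fix $J\ge3$ with $4h/J<\varepsilon$. For $2\le j<J$ choose
\[
 \frac Jj<a_j<\frac J{j-1}
\]
such that $\pm a_j$ are not exponents. Choose $P_0$ by Lemma \ref{max} for these rates. Then fix $\rho$ so small that this lemma applies, and that Lemma \ref{select} applies with $h-\varepsilon$.

\emph{Step 1: Information at one scale.}
For a large integer $\Delta$ put $T=J\Delta\tau$. In a fixed chart of $S$ around $v_0$ take a grid of cubes of side $e^{-T}$, and let $Q(\omega)$ be the cube containing $\Pi\omega$. Put
\[
 X_j(\omega)=\omega[j\Delta,(j+1)\Delta),\qquad X=(X_{-J},\ldots,X_{J-1}).
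\]
As $\Delta\to\infty$, the Shannon entropies with respect to $\bP$ satisfy
\[
 H(X)=2hT+o(\Delta),\qquad H(Q)\ge DT-o(\Delta),\qquad H(Q\mid X)=o(\Delta).
\]
The first relation follows from \eqref{abramov} and \eqref{finite}. The second follows from Fatou's lemma, since $\underline d_\nu=D$ almost everywhere by \eqref{transv}. For the third, Lemma \ref{code}(iii) shows that $X$ leaves at most
\[
 C\exp\Big(N\big(T-\min\{\|\omega[-J\Delta,0)\|,\|\omega[0,J\Delta)\|\}\big)^+\Big)
\]
possible cubes, and the mean of the exponent is $o(\Delta)$ by \eqref{abramov}. Therefore
\begin{equation}\label{info}
 H(X\mid Q)=H(X)+H(Q\mid X)-H(Q)\le(2h-D)T+o(\Delta).
\end{equation}

Let $I(\cdot\mid\cdot)$ denote conditional information, that is, minus the logarithm of the conditional $\bP$-probability of the observed value. For $2\le j<J$ define nonnegative functions on $\Sigma$ by
\begin{align*}
 \phi_j^+&=I(X_j\mid X_0,\ldots,X_{j-1},Q)+N\big(T-a_j\|\omega[0,j\Delta)\|\big)^++C_1,\\
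 \phi_j^-&=I(X_{-j-1}\mid X_{-j},\ldots,X_{J-1},Q)+N\big(T-a_j\|\omega[-j\Delta,0)\|\big)^++C_1.
\end{align*}
The constant $C_1$ is specified in Step 3 and does not depend on $\Delta$. Since $ja_j>J$, the middle terms have mean $o(\Delta)$. By the chain rule, the means of all the information terms add up to at most $H(X\mid Q)$. So, by \eqref{info}, we can fix $\Delta$ and numbers $b_j^\pm>\int\phi_j^\pm\,d\bP$ with
\begin{equation}\label{budget}
 \sum_{j=2}^{J-1}(b_j^++b_j^-)<(2h-D+\varepsilon)T.
\end{equation}

\emph{Step 2: Choosing the horseshoe.}
Put $T_0=\lceil T\rceil\ge J\Delta$. By the ergodic theorem, the inequalities
\begin{equation}\label{birk}
 \sum_{u=0}^{m-1}\phi_j^\pm(\sigma^u\xi)\le mb_j^\pm\qquad(2\le j<J)
\end{equation}
hold for a set of $\xi\in\Sigma$ whose measure tends to $1$ as $m\to\infty$. Some finite set of words of length $2T_0$ has probability more than $0.9$. By pigeonholing, there are sets $Z_m$ with $\liminf\bP(Z_m)>0$ on which \eqref{birk} holds and on which $\xi[0,2T_0)$ and $\xi[m-2T_0,m)$ are constant.

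Apply Lemma \ref{select} with small $\eta$ and large $m$, and put $\theta=Jm\tau$. We get a horseshoe $W$ with $h_W\ge h-\varepsilon$ and
\begin{equation}\label{choice}
 \log|W|\ge(h-2\varepsilon)m\tau,\qquad a_j(j-1)(L+1)<\theta\quad(2\le j<J).
\end{equation}
For each $w\in W$ fix $\xi^w\in Z_m$ with $\xi^w[0,m)=w$.

\emph{Step 3: The choices for one block.}
Let $k$ be large and let $U\subset S$ have diameter at most $e^{-\theta k}$.

\begin{claim}\label{block}
Let $2\le j<J$ and $(j-2)k\le i<(j-1)k$. Among the sequences in $W^\bZ\cap\Pi^{-1}U$ with prescribed blocks $0,\ldots,i-1$, block $i$ takes at most $e^{mb_j^+/\Delta}$ values. With prescribed blocks $-i,\ldots,-1$, block $-i-1$ takes at most $e^{mb_j^-/\Delta}$ values.
\end{claim}

\begin{proof}
Let $V\ne\emptyset$ be the set of values of block $i$, and let $\omega^w$ be a sequence realizing $w\in V$. Fix an integer $u\in[T_0,m-T_0]$. If $w,w'\in V$ agree on $[0,u+j\Delta)$, then Lemma \ref{max} gives
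\[
 d(\Pi\sigma^{im+u}\omega^w,\Pi\sigma^{im+u}\omega^{w'})\le C\max\big\{e^{-T},e^{-a_j\|w[u,u+j\Delta)\|}\big\}.
\]
Indeed, the first term of the maximum in that lemma is at most a constant times $e^{k(a_j(j-1)(L+1)-\theta)}$. By \eqref{choice}, this is less than $e^{-T}$ for large $k$, uniformly in $U$.

The sequences $\sigma^{im+u}\omega^w$ and $\sigma^u\xi^w$ agree on $[-T_0,T_0)$, so their images under $\Pi$ are $Ce^{-T}$-close. Consequently, once $w[0,u+j\Delta)$ is known, the cube $Q_u=Q(\sigma^u\xi^w)$ takes at most
\begin{equation}\label{cubes}
 \exp\Big(C_1+N\big(T-a_j\|w[u,u+j\Delta)\|\big)^+\Big)
\end{equation}
values. Here $C_1$ depends only on the chart and on the constants in Lemmas \ref{code} and \ref{max}.

Now let $w$ be uniformly distributed on $V$, with entropy $H_V$ and expectation $\mathbb E_V$. Let $F_u=w[u+j\Delta,u+(j+1)\Delta)$. Then
\begin{align*}
 H_V\big(F_u\mid w[0,u+j\Delta)\big)
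 &\le H_V\big(Q_u\mid w[0,u+j\Delta)\big)+H_V\big(F_u\mid w[u,u+j\Delta),Q_u\big)\\
 &\le\mathbb E_V\,\phi_j^+(\sigma^u\xi^w).
\end{align*}
The first summand is bounded using \eqref{cubes}. For the second we used Gibbs' inequality: a conditional entropy is at most the mean information computed with any other conditional law, here that of $\bP$.

Let $u$ run through one residue class modulo $\Delta$. The windows $F_u$ then tile an interval containing $[2T_0,m-2T_0)$, and the letters outside that interval are constant on $W$. By the chain rule, $\log|V|$ is at most the sum of the above bounds over this class. Adding over the $\Delta$ classes and using \eqref{birk}, we get $\Delta\log|V|\le mb_j^+$.

For block $-i-1$, read the words from right to left. By the second inequality of Lemma \ref{max}, knowing $w[u-j\Delta,m)$ gives the bound \eqref{cubes} for $Q_u$, with $w[u-j\Delta,u)$ in place of $w[u,u+j\Delta)$. Take $F_u=w[u-(j+1)\Delta,u-j\Delta)$. In the second summand, condition on $Q_u$ and on $w[u-j\Delta,u+J\Delta)$, which is part of the known suffix. This gives
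\[
 H_V\big(F_u\mid w[u-j\Delta,m)\big)\le\mathbb E_V\,\phi_j^-(\sigma^u\xi^w),
\]
and we sum as before.
\end{proof}

\emph{Step 4: Counting.}
Put $l=J-2$, and note that $mT/\Delta=\theta$. By Claim \ref{block} and \eqref{budget}, the string of blocks $-lk,\ldots,lk-1$ takes at most $e^{(2h-D+\varepsilon)\theta k}$ values on $W^\bZ\cap\Pi^{-1}U$. On the other hand, by \eqref{choice},
\[
 |W|^{2lk}\ge e^{2(1-2/J)(h-2\varepsilon)\theta k}\ge e^{(2h-5\varepsilon)\theta k}.
\]
The ratio is at most $e^{-(D-6\varepsilon)\theta k}$, as required.
\end{proof}

\subsection{Approximating the Liouville measure}
For the Liouville measure, a volume estimate replaces Lemma \ref{max}. Ergodicity is not needed.

\begin{proposition}\label{liou}
If $M$ is pinched and of finite volume, then for every $\varepsilon>0$ there is an $(N-15\varepsilon)$-spread horseshoe.
\end{proposition}

\begin{proof}
Let $\vol_S$ be the smooth measure on $S$ induced by the Liouville measure. Let $\varphi(v)$ be the trace of the second fundamental form of the unstable horosphere of $v$. By Riccati comparison, $\varphi$ is bounded and continuous, and it differs from the corresponding trace for the sphere of radius $t\ge1$ by $O(e^{-2t})$. So the map sending $(v,t)$ to the pair of base points of $v$ and $g^tv$ has Jacobian
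\[
 \mathcal J=\exp\Big(\int_0^t\varphi(g^uv)\,du+O(1)\Big)\qquad(t\ge1).
\]
For distant balls $B_1,B_2\subset\tM$ of radius $\rho$, let $E\subset S$ be the set of geodesics meeting first $B_1$ and then $B_2$. The integral of $\mathcal J^{-1}$ over $B_1\times B_2$ equals the $\vol_S$-integral over $E$ of the product of the two chord lengths. Applying this also to the doubled balls gives
\begin{equation}\label{vol}
 \int_{B_1\times B_2}\mathcal J^{-1}\le4\rho^2\vol_S(E)\le\int_{2B_1\times2B_2}\mathcal J^{-1}.
\end{equation}

Let $\varphi_\delta(v)$ be the oscillation of $\varphi$ on $B(v,\delta)$. For small $\delta$ its Liouville mean is less than $\varepsilon$. By Birkhoff's theorem there are a number $\bar\varphi$ and a set $P_0\subset S$ of positive volume on which, uniformly for large $t$,
\[
 \Big|\frac1t\int_0^t\varphi\circ g^u\,du-\bar\varphi\Big|<\varepsilon,\qquad \frac1t\int_0^t\varphi_\delta\circ g^u\,du<\varepsilon.
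\]
Use this $P_0$ in Section \ref{coding}. For $L\in\rho\bN$ let $W_L=\{\gamma\in\cA\colon L\le\|\gamma\|\le L+\rho\}$.

Let $\gamma\in W_L$. By Lemma \ref{near}, any geodesic segment from $B(p,1)$ to $B(\gamma p,1)$ follows the orbit of $v_\gamma$ within $\delta$, except during a bounded time. So for large $L$,
\begin{equation}\label{phi}
 \text{the integral of $\varphi$ along such a segment is within $3\varepsilon L$ of $L\bar\varphi$.}
\end{equation}
By recurrence, the orbit of almost every $x\in P$ meets $W_LP$ in positive time for infinitely many $L$. By the Borel--Cantelli lemma, there are arbitrarily large $L$ for which the set of such $x$ has volume at least $L^{-2}$. Fix such an $L>15$, large enough. By \eqref{vol} and \eqref{phi}, $W=W_L$ satisfies $|W|\ge e^{L(\bar\varphi-4\varepsilon)}$. It is a horseshoe with $m=1$.

For $\omega\in W^\bZ$, let $E_k(\omega)$ be the set $E$ for the $\rho$-balls around $\beta_{-k}p$ and $\beta_kp$. By convexity, its geodesics pass within $C\rho$ of all intermediate vertices. So \eqref{vol} and \eqref{phi} give
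\[
 \vol_S(E_k(\omega))\ge ce^{-2kL(\bar\varphi+3\varepsilon)}\ge c|W|^{-2k}e^{-14\varepsilon kL},
\]
with $c>0$ independent of $k$ and $\omega$. By Lemma \ref{sep}(i), different words $\omega[-k,k)$ give disjoint sets. By Lemma \ref{near}, $E_k(\omega)\subset B(\Pi\omega,Ce^{-\theta k})$, where $\theta=L-1$.

Comparing volumes, a set of diameter $e^{-\theta k}$ is compatible with $O(|W|^{2k}e^{14\varepsilon kL-N\theta k})$ words. Since $14L<15\theta$, the proposition follows with $l=1$.
\end{proof}

\section{Exceptional sets for horseshoes}\label{s5}

Dolgopyat's theorem for shifts \cite{Dol97} concerns one-sided cylinders. We need to forbid words in arbitrary positions, and we use a known criterion; see Miller \cite{Mil12}, Pavlov \cite{Pav19}, and Rosenfeld \cite{Ros22}. We include the counting proof, in the form used by Rosenfeld. In this section $|f|$ is the number of blocks in a string $f$.

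\begin{lemma}\label{forbid}
Let $0<\lambda<|W|$, and let $\cF$ be a set of nonempty strings over $W$ with
\[
 \sum_{f\in\cF}\lambda^{-|f|}\le\frac{|W|}\lambda-1.
\]
Then the subshift $Y\subset W^\bZ$ of sequences containing no string of $\cF$ is nonempty, and $h(Y)\ge\log\lambda$.
\end{lemma}

\begin{proof}
Call a string \emph{free} if it has no substring in $\cF$, and let $c_k$ count the free strings of length $k$. We show by induction that $c_{k+1}\ge\lambda c_k$. If adding a last block destroys freeness, the result is a free string followed by some $f\in\cF$. Hence
\[
 c_{k+1}\ge|W|c_k-\sum_{|f|\le k+1}c_{k+1-|f|}\ge c_k\Big(|W|-\sum_f\lambda^{1-|f|}\Big)\ge\lambda c_k.
\]
By compactness, $Y\ne\emptyset$. Also by compactness, for each $l$, all substrings of length $l$ that lie far enough from the ends of a free string occur in $Y$. So if $Y$ has $y_l$ strings of length $l$, then $\lambda^k\le c_k=O(y_l^{k/l})$ as $k\to\infty$. Thus $y_l\ge\lambda^l$.
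\end{proof}

\begin{proposition}\label{avoid}
Let $W$ be a horseshoe, $A\subset T^1M$, and $\varepsilon>0$. Assume that either
\begin{enumerate}
\item[(i)] $\hc(G,A)<h_W$, or
\item[(ii)] $W$ is $s$-spread and $\dimH A<s$.
\end{enumerate}
Then there is $K\in\cK$ disjoint from $A$ with $\htop(G|_K)>h_W-\varepsilon$. In case (ii) we can also achieve $\dimH K>s+1-\varepsilon$.
\end{proposition}

\begin{proof}
Let $\widetilde A$ be the preimage of $A$ in $T^1\tM$, and put
\[
 A'=\{\omega\in W^\bZ\colon g^t\Pi\omega\in\widetilde A\text{ for some }t\in[0,L+1]\}.
\]
We first find $\lambda_0<|W|$ for which there are families $\cF$, with $\sum_{f\in\cF}\lambda_0^{-|f|}$ arbitrarily small, such that every $\omega\in A'$ contains a string of $\cF$.

In case (i), take $\hc(G,A)<h<h_W$ and $\lambda_0=e^{h(L+1)}$. Cover $A\cap K_{W^\bZ}$ by balls $B_{n_i}(y_i,\delta')$ with $\sum_ie^{-hn_i}$ small. Divide $[0,L+1]$ into $J$ intervals of length at most $\delta'$. Sort the $\omega\in A'$ according to the interval containing $t$ and a ball containing the image of $g^t\Pi\omega$. If $\delta'$ was fixed small enough, then by uniform continuity and Lemma \ref{sep}(ii), sequences in the same class share their first $\lfloor n_i/(L+1)\rfloor$ blocks. These strings have total weight at most $J\lambda_0\sum_ie^{-hn_i}$.

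In case (ii), take $\dimH A<s'<s$ and $\lambda_0=|W|e^{-(s-s')\theta/(2l)}$. Since $\Pi A'\subset\pr\widetilde A$ and $\pr$ is smooth, $\dimH\Pi A'<s'$. So $\Pi A'$ is covered by sets $U_i$ of diameter at most $e^{-\theta k_i}$, where the $k_i$ are large integers and $\sum_ie^{-s'\theta k_i}$ is as small as we wish. Take all central strings of $2lk_i$ blocks of sequences in $W^\bZ\cap\Pi^{-1}U_i$. Their total weight is at most
\[
 \sum_i|W|^{2lk_i}e^{-s\theta k_i}\lambda_0^{-2lk_i}=\sum_ie^{-s'\theta k_i}.
\]

In either case, apply Lemma \ref{forbid} with $\lambda=|W|e^{-\eta}>\lambda_0$, where $\eta>0$ is small. We get a subshift $Y$ disjoint from $A'$ with $h(Y)\ge\log|W|-\eta$. Then $K=K_Y$ misses $A$, and Lemma \ref{sep}(ii) gives the entropy bound.

It remains to bound the dimension in case (ii). Take an ergodic measure $\bP'$ of maximal entropy on $Y$. By \eqref{smb}, there is a set $Y'\subset Y$ of positive measure such that, for large $k$, each central cylinder of $2lk$ blocks meeting $Y'$ has measure at most $|W|^{-2lk}e^{4l\eta k}$. Hence
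\[
 \bP'(Y'\cap\Pi^{-1}U)\le e^{(4l\eta-s\theta)k}
\]
for every Borel set $U$ of diameter at most $e^{-\theta k}$. By the mass distribution principle, $\dimH\Pi Y\ge s-4l\eta/\theta$. Finally, $\dimH K=\dimH\Pi Y+1$.
\end{proof}

\section{Proofs of Theorems \ref{A}--\ref{D} and Corollary \ref{cor}}\label{s6}

Note that $K\subset I_G(A)$ whenever $K\in\cK$ is disjoint from $A$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\hc(G,A)<h<\htop(G)$, and choose $\mu\in\Merg$ with $h_\mu(G)>h$. It has positive entropy, so it is not periodic. Lemma \ref{select} with $Z_m=\Sigma$ gives a horseshoe with $h_W\ge h$. By Proposition \ref{avoid}(i), the supremum in the theorem is at least $h$. Let $h$ tend to $\htop(G)$ and use \eqref{star}. None of these steps uses pinching.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{B} and \ref{D}]
Apply Proposition \ref{avoid}(ii) to the horseshoes of Propositions \ref{spread} and \ref{liou}, respectively, with $\varepsilon$ arbitrarily small.
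\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The vectors based in $Z$ form a set of dimension at most $\dimH Z+n-1<2n-2$, and $\dim T^1N_i\le2n-3$. Apply Theorem \ref{D} to the union of these sets.
\end{proof}

For Theorem \ref{C} we need one small set that meets the supports of all low-dimensional ergodic measures, of which there may be uncountably many. We obtain it from a mixture of Markov laws, a device from universal coding \cite{Rya84}.

\begin{proposition}\label{univ}
Let $M$ be pinched and $a\ge0$. There is a Borel set $A_a$ with $\dimH A_a\le a$ that meets the support of every $\mu\in\Merg$ with $\dimH\mu\le a+1$.
\end{proposition}

\begin{proof}
Consider the countably many kernels
\[
 q(\gamma\mid w)=(1-\eta)q'(\gamma\mid w)+\eta q_0(\gamma)\qquad(\gamma\in\Gamma,\ w\in\Gamma^l).
\]
Here $l\in\bN$, $\eta\in(0,1)$ is rational, and $q'\ge0$ is a finitely supported function with rational values and $\sum_\gamma q'(\gamma\mid w)\le1$. Each kernel gives a weight to every word: use $q_0$ for the first $l$ letters and the kernel for the others. The weights of the words of a given length add up to at most $1$. Enumerate these weights as $q_1,q_2,\ldots$.

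For a word $w\in\Gamma^{2k}$ indexed by $[-k,k)$, let $x(w)\in S$ represent the geodesic from $\beta_{-k}o$ to $\beta_ko$. If these points coincide, choose $x(w)$ arbitrarily. Define a finite measure on $S$ by
\[
 \zeta=\sum_{i,k\ge1}2^{-i}k^{-2}\sum_{w\in\Gamma^{2k}}q_i(w)\,\delta_{x(w)}.
\]
Let $A_a$ consist of the image of $\{\underline d_\zeta\le a\}$ in $T^1M$ and of one vector from each closed orbit. It is a Borel set of dimension at most $a$.

Let $\mu\in\Merg$ be nonperiodic, and take $P,\nu,\bP$ as in Section \ref{coding}. By \eqref{transv}, it suffices to prove that $\underline d_\zeta\le\underline d_\nu$ holds $\nu$-almost everywhere.

Fix $\varepsilon>0$. Choose $l$ and $\eta$ with
\[
 H(\omega_0\mid\omega[-l,0))-\log(1-\eta)<h_\bP(\sigma)+\varepsilon.
\]
Let $q'$ tend pointwise to the conditional law of $\omega_0$ given $\omega[-l,0)$. Dominated convergence applies by \eqref{finite}, so some kernel satisfies
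\[
 \int-\log q(\omega_0\mid\omega[-l,0))\,d\bP<h_\bP(\sigma)+\varepsilon.
\]
Let $q_i$ be its weight. For $\nu$-almost every $x$, the word $w=\omega(x)[-k,k)$ satisfies, for all large $k$,
\begin{equation}\label{good}
 q_i(w)\ge e^{-4\varepsilon k}\bP(w),\qquad d(x(w),x)\le e^{-k}.
\end{equation}
The first inequality follows from Birkhoff's theorem and \eqref{smb}. The second follows from Lemma \ref{near}, because the geodesic of $x$ is at bounded distance from $\beta_{\pm k}o$ at the times $t_{\pm k}$, and $|t_{\pm k}|\ge2k$.

Let $Z\subset P$ be the set where \eqref{good} holds for all $k\ge k_0$. For such $k$ and every $x\in S$,
\[
 \zeta(B(x,2e^{-k}))\ge2^{-i}k^{-2}e^{-4\varepsilon k}\,\nu(Z\cap B(x,e^{-k})).
\]
So $\underline d_\zeta\le\underline d_{\nu|_Z}+4\varepsilon=\underline d_\nu+4\varepsilon$ almost everywhere on $Z$. Let $k_0\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

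\begin{proof}[Proof of Theorem \ref{C}]
Let $h_{\rm c}(a)$ be the supremum over compactly supported measures in the statement, and let $h(a)\ge h_{\rm c}(a)$ be the same supremum over all of $\Merg$. If $\dimH A\le a$, Theorem \ref{B} gives $\hc(G,I_G(A))\ge h_{\rm c}(a)$. If $\nabla R$ is bounded, it gives
\[
 \hs(G,I_G(A))\ge\hc(G,I_G(A))\ge h(a).
\]

Conversely, let $v\in I_G(A_a)$, and let $\mu'$ be a probability measure that is a limit of its empirical measures under $g^1$. The $G$-invariant measure $\int_0^1g^t_\ast\mu'\,dt$ has the same entropy as $\mu'$. It is supported in the closed invariant set $\omega_G(v)$, which misses $A_a$. By Proposition \ref{univ}, almost all of its ergodic components have dimension larger than $a+1$.

Entropy is the average of the entropies of the ergodic components. So $h_{\mu'}(g^1)\le h(a)$, and $h_{\mu'}(g^1)\le h_{\rm c}(a)$ if $v$ lies in some $K\in\cK$. With \eqref{star} we obtain
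\[
 \hs(G,I_G(A_a))\le h(a),\qquad \hc(G,I_G(A_a))\le h_{\rm c}(a).
\]
All the assertions follow.
\end{proof}

\subsection{Final comments}
The bound on $\nabla R$ enters only through \eqref{chart}. We do not know whether Theorem \ref{B} holds without it for measures of noncompact support. In infinite volume, Theorem \ref{B} bounds $\dimH I_G(A)$ from below by dimensions of ergodic measures; we do not claim that these reach the dimension of the set of all bounded orbits.

Gelfert and Riquelme \cite{GR22} ask about more general hyperbolic flows. Proposition \ref{spread} uses the geometry only through Section \ref{coding} and Lemmas \ref{max} and \ref{select}. These are the statements one would have to extend, together with Lemma \ref{sep}, to obtain Theorem \ref{B} for such flows.

\end{document}
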